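\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\numberwithin{equation}{section}

\title[Orbital versus radial excitations]{Orbital versus radial excitations for fractional Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the first excited states of $(-\Delta)^s+V(|x|)$ in $\R^N$, or in a ball with exterior Dirichlet condition, for arbitrary $N\ge1$ and $s\in(0,1)$. If $V$ is a nondecreasing convex function of $|x|^2$, we prove that the second eigenvalue has multiplicity $N$ and that its eigenfunctions are antisymmetric. The same is true for potential wells such that $(-V)^{-1/(2s)}$ is convex in $|x|^2$, and here the exponent $\frac1{2s}$ is optimal when $N>2s$. On the other hand, for all $N$ and $s$ there are smooth increasing potentials for which any prescribed number of the lowest eigenfunctions are radial. In particular, the second eigenfunction of a symmetric single-well potential on an interval need not be odd, for any $s\in(0,1)$.
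\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the order of the low eigenvalues of the problem
\begin{equation}\label{eq1}
\left\{\begin{aligned}
(-\Delta)^su+V(|x|)u&=\lambda u&&\text{in } B_R,\\
u&=0&&\text{in }\R^N\setminus B_R.
\end{aligned}\right.
\end{equation}
Here $N\ge1$, $s\in(0,1)$, $B_R=\{x\in\R^N:|x|<R\}$ with $0<R\le\infty$, and the potential $V:[0,R)\to\R$ is always assumed to be \emph{continuous and nondecreasing}. The operator $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$.

The ground state of \eqref{eq1} is radial. The next state is either a radial excitation or an orbital one, that is, a linear function times a radial function. Which of the two occurs is the first question in the theory of level ordering. For $s=1$ it is well understood. By a theorem of Baumgartner, Grosse and Martin \cite{BGM}, in dimension three the orbital excitation lies lower if $V(|x|)$ is strictly subharmonic away from the origin, and higher if it is strictly superharmonic; see also the monograph \cite{GM}. The proofs rest on Sturm's theory and on the log-concavity of ground states \cite{AB}. Neither tool carries over to $s<1$. The radial equations are no longer ordinary differential equations, and ground states in polynomial potentials have polynomial tails \cite{KK}, so they are not log-concave.

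For $s\in(0,1)$, even the case $V\equiv0$, $R<\infty$ was open for a long time as a conjecture of Ba\~nuelos and Kulczycki, see \cite{BK,DKK}. It was proved by Fall, Feulefack, Temgoua and Weth \cite{FFTW}, and a proof by polarization was given in \cite{BBDG}. The nonlocal Neumann problem has been treated for $s$ close to $1$ in \cite{BP}. Much less is known in the presence of a potential. For $V(r)=r^2$ the Fourier transform turns \eqref{eq1} into a local problem. For $s=\frac12$, where \eqref{eq1} is the massless Salpeter equation, there are eigenvalue bounds by comparison with this oscillator \cite{HLS}. For symmetric single-well potentials on an interval, Kaleta \cite{Ka} bounded the distance between the first eigenvalue and the lowest eigenvalue $\lambda_*$ with an odd eigenfunction, leaving open whether $\lambda_*$ is the second eigenvalue. We are not aware of an earlier ordering theorem for a class of nonconstant confining potentials.

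To state our results, we put $V_\infty:=\infty$ if $R<\infty$ and $V_\infty:=\lim_{r\to\infty}V(r)$ if $R=\infty$. Below $V_\infty$, the spectrum of \eqref{eq1} consists of isolated eigenvalues of finite multiplicity. We denote by $\lambda_1\le\lambda_2\le\dots$ the min-max values of \eqref{eq1}, and by
$$
\lambda_{d,0}\le\lambda_{d,1}\le\dots
$$
the min-max values of the same problem posed on radial functions in $\R^d$. Each of these numbers is an eigenvalue if it is less than $V_\infty$. As we recall in Section~\ref{sec2}, $\lambda_{N+2\ell,n}$ is the level of \eqref{eq1} with angular momentum $\ell$ and radial quantum number $n$.

\begin{thm}\label{T1}
Let $N\ge1$ and $s\in(0,1)$, and assume that $V$ satisfies one of the following conditions.
\begin{itemize}
\item[(A1)] The function $t\mapsto V(\sqrt t)$ is convex on $[0,R^2)$.
\item[(A2)] $R=\infty$, $V<0=V_\infty$, and $t\mapsto\bigl(-V(\sqrt t)\bigr)^{-\frac1{2s}}$ is convex on $[0,\infty)$.
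\end{itemize}
If $\lambda_{N,1}<V_\infty$, then
\begin{equation}\label{order}
\lambda_{N+2,0}<\lambda_{N,1}.
\end{equation}
In particular, at least $N+1$ eigenvalues of \eqref{eq1} lie below the second radial one.
\end{thm}

Condition (A1) holds for $V(r)=r^q$ with $q\ge2$, in $\R^N$ and in every ball. Condition (A2) holds for the Gaussian wells $-Ae^{-r^2}$ and for the wells $-A(1+r^2)^{-\beta}$ with $\beta\ge2s$, whatever the depth $A>0$. Neither condition involves the dimension. We may therefore replace $N$ by $N+2\ell$ in \eqref{order}: for every $\ell$, the lowest level with angular momentum $\ell+1$ lies below the first excited level with angular momentum $\ell$. For the first excited states we obtain the following description.

\begin{thm}\label{T2}
Assume {\rm(A1)} or {\rm(A2)}, and let $\lambda_2<V_\infty$. Then $\lambda_2$ has multiplicity $N$, and its eigenspace consists of the functions $x\mapsto(e\cdot x)\,\varphi(|x|)$, $e\in\R^N$, with a single profile $\varphi\ge0$. In particular, all second eigenfunctions are antisymmetric.
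\end{thm}

By taking Fourier transforms, the same conclusion follows for $(-\Delta)^\sigma+|x|^q$ in $\R^N$ if $\sigma\ge1$ and $0<q<2$.

Our last theorem shows that monotonicity of $V$ is not enough, and that the exponent in (A2) cannot be increased.

\begin{thm}\label{T3}
Let $N\ge1$ and $s\in(0,1)$.
\begin{itemize}
\item[(i)] Let $R=1$. There is $A>0$ with the following property. If $k\ge 2$ is given and $\eps>0$ is small enough, then for $V(r)=-A(\eps^2+r^2)^{-s}$ all eigenfunctions belonging to $\lambda_1,\dots,\lambda_k$ are radial.
\item[(ii)] Let $R=\infty$, $N>2s$ and $\kappa>\frac1{2s}$. There is a smooth increasing potential with $V<0=V_\infty$ such that $t\mapsto(-V(\sqrt t))^{-\kappa}$ is convex, $\lambda_2<0$, and all second eigenfunctions are radial.
\end{itemize}
\end{thm}

For $N=1$, part (i) answers the question whether $\lambda_*=\lambda_2$ in the negative for every $s\in(0,1)$, although the answer is positive for $s=1$. Theorem~\ref{T2} gives a positive answer under (A1).

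We stress that we do not obtain the full analogue of the theorem in \cite{BGM}. Our method does not cover the potentials $r^q$ with $0<q<2$, in particular the linear one, and it does not compare levels with higher radial quantum numbers.

Let us describe the proof of Theorem~\ref{T1}. Passing from a radial function to the odd sector by differentiation is a technique of Aftalion and Pacella \cite{AP}, carried over to nonlocal equations in \cite{FFTW}. With a potential it fails as it stands. If $u$ is a second radial eigenfunction, then $\partial_1u$ solves the equation up to the error $-(\partial_1V)u$, which changes sign together with $u$. We differentiate instead along a combination of a translation and a special conformal vector field, the fields familiar from the Kazdan--Warner identities \cite{KW}. The error is then $u$ times a weight which contains a free parameter. By a theorem of Frank, Lenzmann and Silvestre \cite{FLS}, $u$ changes sign at a single radius. Our convexity assumptions allow us to choose the parameter so that the weight changes sign at the same radius. The error then has one sign, and the maximum principle in the odd sector applies.

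Section~\ref{sec2} collects the known results which we need. In Section~\ref{sec3} we study conformal derivatives of radial eigenfunctions for truncated potentials. Theorem~\ref{T1} follows by approximation in Section~\ref{sec4}. Theorems~\ref{T2} and~\ref{T3} are proved in Sections~\ref{sec5} and~\ref{sec6}.

\section{Preliminary definitions and results}\label{sec2}

We identify radial functions with their profiles, write $r=|x|$ and $w^\pm=\max\{\pm w,0\}$, and use the unitary Fourier transform, for which $\widehat{x_jw}=i\partial_j\hat w$. For $w\in H^s(\R^d)$ we put
$$
\cE_d(w):=\int_{\R^d}|\xi|^{2s}|\hat w|^2\,d\xi=\frac{c_{d,s}}2\int_{\R^d}\int_{\R^d}\frac{(w(x)-w(y))^2}{|x-y|^{d+2s}}\,dxdy,
$$
and we use the same symbol for the associated bilinear form. The double integral shows that
\begin{equation}\label{markov}
\cE_d(w,w^-)\le-\cE_d(w^-),
\end{equation}
and that $\cE_d(|w|)<\cE_d(w)$ if $w$ changes sign.

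Let $H_d$ be the self-adjoint operator in $L^2(B_R)$, $B_R\subset\R^d$, defined by the form $\cE_d(w)+\int Vw^2\,dx$. Its form domain consists of those $w\in H^s(\R^d)$ which vanish outside $B_R$ and satisfy $\int|V|w^2\,dx<\infty$. Problem \eqref{eq1} is the eigenvalue problem for $H_N$.

If the bottom of the spectrum of $H_d$ is less than $V_\infty$, then it is a simple eigenvalue, since no minimizer of the Rayleigh quotient changes sign. Symmetric decreasing rearrangement increases neither $\cE_d$ (see \cite{AL}) nor the potential term. Hence this eigenvalue equals $\lambda_{d,0}$, and it has a nonnegative, radial and nonincreasing eigenfunction.

Next, let $Y\neq0$ be a homogeneous harmonic polynomial of degree $\ell$ on $\R^N$. By Bochner's relation \cite[Chapter IV, Theorem 3.10]{SW}, the map $z\mapsto Y(x)z(|x|)$ is a multiple of an isometry from the radial functions in $L^2(\R^{N+2\ell})$ into $L^2(\R^N)$, and it intertwines the two Fourier transforms up to the factor $i^{-\ell}$. It thus commutes with radial multipliers both in $x$ and in $\xi$. This gives the following statement, which was used for $V\equiv0$ in \cite{DKK}.

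\begin{prop}\label{bochner}
The restriction of $H_N$ to functions of the form $Y(x)z(|x|)$ is unitarily equivalent to the radial part of $H_{N+2\ell}$, and
$$
H_N(Yz)=Y\,H_{N+2\ell}z.
$$
Every eigenspace of $H_N$ below $V_\infty$ is spanned by functions of this form. For $N=1$ only $\ell=0$ and $\ell=1$ occur.
\end{prop}

We also need the antilocality of the fractional Laplacian.

\begin{prop}[{\cite[Theorem 1.2]{GSU}}]\label{ucp}
If $w\in H^s(\R^d)$ and both $w$ and $(-\Delta)^sw$ vanish in a nonempty open set, then $w\equiv0$.
\end{prop}

Most of our work takes place in the following class of potentials.

\begin{defi}
A \emph{truncated well} is a nondecreasing Lipschitz function $W:[0,\infty)\to\R$ which equals a constant $W_\infty$ for large $r$. It is always considered with $R=\infty$.
\end{defi}

The oscillation theorem of \cite[Section 2]{FLS} holds for nondecreasing radial potentials of class $C^{0,\gamma}$ with $\gamma>\max\{0,1-2s\}$. We use the following special case.

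\begin{prop}[\cite{FLS}]\label{osc}
Let $W$ be a truncated well with $\lambda_{N,1}<W_\infty$, and let $u$ be a radial eigenfunction for $\lambda_{N,1}$. Then $u$ changes sign exactly once. That is, $u^\pm\not\equiv0$ and, after replacing $u$ by $-u$ if necessary, there is $r_0>0$ such that
\begin{equation}\label{signu}
u\ge0\ \text{ on }(0,r_0),\qquad u\le0\ \text{ on }(r_0,\infty).
\end{equation}
\end{prop}

We close this section with some standard bounds.

\begin{lemma}\label{bounds}
Let $W$ be a truncated well, and let $w$ be an $L^2$-normalized eigenfunction of $(-\Delta)^s+W$ in $\R^d$ with eigenvalue $\nu<W_\infty$. Then $w\in H^{1+2s}(\R^d)\cap L^1(\R^d)$, and
$$
\|w\|_{L^\infty}\le C(d,s)\,e^{\nu-W(0)},\qquad\int_{\R^d}(W-\nu)w\,dx=0.
$$
\end{lemma}

\begin{proof}
With $m=W_\infty-\nu>0$ we have
$$
w=((-\Delta)^s+m)^{-1}F,\qquad F:=(W_\infty-W)w.
$$
Multiplication by $W_\infty-W$ is bounded on $H^\sigma$ for $0\le\sigma\le1$, so finitely many iterations give $w\in H^{1+2s}$.

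Let $p_t\ge0$ be the kernel of $e^{-t(-\Delta)^s}$. The resolvent has the integrable kernel $\int_0^\infty e^{-mt}p_t\,dt$, and $F$ has compact support. Hence $w\in L^1$. The integrable function $(\nu-W)w$ has the Fourier transform $|\xi|^{2s}\hat w$, which vanishes at $\xi=0$. Finally, Trotter's product formula gives $|w|\le e^{\nu-W(0)}\,p_1*|w|$, and $p_1\in L^2$.
\end{proof}

\section{Radial eigenfunctions and their conformal derivatives}\label{sec3}

Throughout this section the potential is a truncated well $W$ with
$$
\lambda:=\lambda_{N,1}<W_\infty .
$$
We fix an $L^2$-normalized radial eigenfunction $u$ for $\lambda$ and a radius $r_0$ as in \eqref{signu}. We write $Q:=\lambda-W$, so that $(-\Delta)^su=Qu$. By Lemma~\ref{bounds}, the profile of $u$ is bounded and locally absolutely continuous on $(0,\infty)$. In particular $u(r_0)=0$.

\begin{defi}\label{def-g}
For $a,b\in\R$ we define functions on $(0,\infty)$ by
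\begin{align*}
g(r)&:=(a+br^2)\,u'(r)+(N-2s)\,b\,r\,u(r),\\
\omega(r)&:=(a+br^2)\,W'(r)-4s\,b\,r\,Q(r).
\end{align*}
\end{defi}

The function $g(|x|)\frac{x_1}{|x|}$ is obtained by applying to $u$ the conformal generator
$$
a\,\partial_1+b\bigl(2x_1\,x\cdot\nabla-|x|^2\partial_1+(N-2s)x_1\bigr).
$$
It need not belong to $L^2(\R^N)$, so we state its equation in a weak form.

\begin{lemma}\label{identity}
Let $z\in H^{2s}(\R^{N+2})$ be radial, and assume that $((-\Delta)^s+m')z$ has compact support for some $m'>0$. Put $h:=(H_{N+2}-\lambda)z$. Then, for all $a,b\in\R$,
\begin{equation}\label{key}
\int_0^\infty g\,h\,r^N\,dr=-\int_0^\infty\omega\,u\,z\,r^N\,dr.
\end{equation}
Both integrals converge absolutely, and so does $\int_0^\infty g\,z\,r^N\,dr$.
\end{lemma}

\begin{proof}
We work in $\R^N$ with the functions
$$
\zeta:=x_1z(|x|),\qquad w:=x\cdot\nabla u+(N-2s)u,\qquad f:=(-\Delta)^su=Qu.
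$$
Then $g\frac{x_1}r=a\,\partial_1u+b\,x_1w$, and $(H_N-\lambda)\zeta=x_1h$ by Proposition~\ref{bochner}.

We first check integrability. We have $\hat u=\hat F/(|\xi|^{2s}+m)$, where $m=W_\infty-\lambda$ and $F\in H^1$ has compact support. Thus $\hat F$ is smooth and $\xi\cdot\nabla\hat F\in L^2$. Since
\begin{equation}\label{what}
\hat w=-\xi\cdot\nabla\hat u-2s\,\hat u,
\end{equation}
it follows that $w\in H^{2s}$. Similarly $\hat\zeta=\hat G/(|\xi|^{2s}+m')$, where $G\in L^2$ has compact support and is odd in $x_1$. Hence $\hat G$ is smooth with $\hat G(0)=0$, and therefore
\begin{equation}\label{zhat}
|\xi|^{-1}\hat\zeta\in L^2,\qquad\nabla\hat\zeta\in L^2.
\end{equation}
In particular, $|x|\zeta$ and $|x|(-\Delta)^s\zeta=|x|(G-m'\zeta)$ belong to $L^2$. As $u,\partial_1u,w\in L^2$ and $|\omega|\le C(1+r)$, the three integrals converge absolutely.

Since $\partial_1u\in H^{2s}$ and $(H_N-\lambda)\partial_1u=-W'\frac{x_1}ru$, we have
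\begin{equation}\label{part-a}
\int_{\R^N}\partial_1u\,(H_N-\lambda)\zeta\,dx=-\int_{\R^N}W'u\,\frac{x_1}r\,\zeta\,dx.
\end{equation}

To treat $w$, note that $\hat w$ and $\hat f=|\xi|^{2s}\hat u$ are real and radial. By \eqref{what},
\begin{equation}\label{fhat}
\xi\cdot\nabla\hat f=-|\xi|^{2s}\hat w,\qquad\text{and hence}\qquad\partial_1\hat f=-\xi_1|\xi|^{2s-2}\hat w .
\end{equation}
The first identity says that $(-\Delta)^sw=x\cdot\nabla f+Nf$. Plancherel's theorem and the second identity give
\begin{align*}
\int_{\R^N}w\,x_1(-\Delta)^s\zeta\,dx&=\int_{\R^N}\hat w\;i\partial_1\bigl(|\xi|^{2s}\hat\zeta\bigr)\,d\xi\\
&=\int_{\R^N}|\xi|^{2s}\hat w\;i\partial_1\hat\zeta\,d\xi-2s\,i\int_{\R^N}(\partial_1\hat f)\,\hat\zeta\,d\xi .
\end{align*}
We may integrate by parts in the last term. Indeed, $\hat f\hat\zeta$ is continuous, integrable and smooth away from the origin, and both $(\partial_1\hat f)\hat\zeta$ and $\hat f\,\partial_1\hat\zeta$ are integrable by \eqref{zhat} and \eqref{fhat}. We obtain
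$$
\int_{\R^N}w\,x_1(-\Delta)^s\zeta\,dx=\int_{\R^N}\bigl(x\cdot\nabla f+(N+2s)f\bigr)\,x_1\zeta\,dx.
$$
Since $x\cdot\nabla f+(N+2s)f-Qw=(4sQ-rW')u$, this yields
\begin{equation}\label{part-b}
\int_{\R^N}x_1w\,(H_N-\lambda)\zeta\,dx=-\int_{\R^N}(r^2W'-4s\,rQ)\,u\,\frac{x_1}r\,\zeta\,dx.
\end{equation}
Now add $a$ times \eqref{part-a} to $b$ times \eqref{part-b} and pass to polar coordinates.
\end{proof}

For the rest of this section we assume in addition that
\begin{equation}\label{C}
y(t):=Q(\sqrt t)^{-\frac1{2s}}\quad\text{is convex on the interval }J:=\{t\ge0:Q(\sqrt t)>0\}.
\end{equation}
The next lemma is the only place in this section where \eqref{C} is used directly.

\begin{lemma}\label{signs}
There are $a\in\R$ and $b\ge0$ with $a^2+b^2=1$ such that
\begin{itemize}
\item[(i)] $\omega\,u\le0$ almost everywhere on $(0,\infty)$;
\item[(ii)] $g<0$ on a set of positive measure.
\end{itemize}
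\end{lemma}

\begin{proof}
Testing the equation for $u$ with $u^-$ and using \eqref{markov}, we find
$$
\int_{\R^N}Q\,(u^-)^2\,dx\ge\cE_N(u^-)>0 .
$$
Since $u^-$ vanishes on $(0,r_0)$ and $Q$ is nonincreasing, we get $Q(r_0)>0$. Thus $t_0:=r_0^2$ is an interior point of $J$.

Let $p(t)=a+bt$ be a supporting line of $y$ at $t_0$. As $y$ is positive and nondecreasing, we have $b\ge0$ and $p>0$ on $[t_0,\infty)$. Properties (i) and (ii) are unchanged if $(a,b)$ is multiplied by a positive number, so it suffices to prove them for this pair.

(i) For almost every $r$ with $t=r^2\in J$ we have $W'(r)=4s\,r\,y^{-2s-1}y'$, and hence
$$
\omega(r)=4s\,r\,y(t)^{-2s-1}\bigl(p(t)\,y'(t)-b\,y(t)\bigr).
$$
If $t<t_0$, then $0\le y'\le b$ and $p\le y$, so $p\,y'\le y\,y'\le b\,y$. If $t>t_0$, then $y'\ge b$ and $y(t)\le y(t_0)+(t-t_0)y'(t)$. Since $p(t)=y(t_0)+b(t-t_0)$, this gives
$$
p\,y'-b\,y\ge y(t_0)\,(y'-b)\ge0 .
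$$
Finally, if $r^2\notin J$, then $r>r_0$, $p(r^2)>0$ and $Q(r)\le0$, so $\omega(r)\ge0$ by its definition. Thus $\omega\le0$ on $(0,r_0)$ and $\omega\ge0$ on $(r_0,\infty)$, and (i) follows from \eqref{signu}.

(ii) With $\alpha=\frac{N-2s}2$ we have
$$
g(r)=p(r^2)^{1-\alpha}\,\frac{d}{dr}\bigl(p(r^2)^\alpha\,u(r)\bigr)\qquad\text{for a.e. }r>r_0.
$$
The function $p(r^2)^\alpha u(r)$ vanishes at $r_0$ and is negative at some larger radius. Its derivative is therefore negative on a set of positive measure.
\end{proof}

We can now compare the two levels. The estimate below is needed to keep the inequality strict when the truncation is removed.

\begin{prop}\label{main-prop}
Assume \eqref{C}, and let $a,b$ be as in Lemma~\ref{signs}. Then $\mu:=\lambda_{N+2,0}\le\lambda$. Moreover, if $\varphi\ge0$ is a ground state of $H_{N+2}$, then
\begin{equation}\label{quant}
\int_0^\infty|\omega u|\,\varphi\,r^N\,dr\le C\,(\lambda-\mu)\,\|u\|_{L^\infty}\bigl(\|\varphi\|_{L^\infty}+\|\varphi\|_{L^1(\R^{N+2})}\bigr),
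\end{equation}
where $C$ depends only on $N$.
\end{prop}

\begin{proof}
Suppose that $\mu>\lambda$. Given $h\in C_c^\infty((0,\infty))$ with $h\ge0$, there is then a radial $z\in H^{2s}(\R^{N+2})$ with $(H_{N+2}-\lambda)z=h$. Testing with $z^-$ and using \eqref{markov}, we get
$$
0\le\int_{\R^{N+2}}h\,z^-\,dx\le-(\mu-\lambda)\|z^-\|_{L^2}^2,
$$
so $z\ge0$. With $m=W_\infty-\lambda$, the function $((-\Delta)^s+m)z=h+(W_\infty-W)z$ has compact support. Lemma~\ref{identity} and Lemma~\ref{signs}(i) therefore give $\int_0^\infty gh\,r^Ndr\ge0$. Since $h$ was arbitrary, $g\ge0$ almost everywhere, which contradicts Lemma~\ref{signs}(ii).

Hence $\mu\le\lambda<W_\infty$, and the ground state $\varphi$ exists. Lemma~\ref{identity} applies to $z=\varphi$ with $m'=W_\infty-\mu$ and gives
\begin{equation}\label{pair}
(\mu-\lambda)\int_0^\infty g\,\varphi\,r^N\,dr=\int_0^\infty|\omega u|\,\varphi\,r^N\,dr.
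\end{equation}
Since $|a|,|b|\le1$, an integration by parts shows that
$$
\Bigl|\int_0^\rho g\,r^N\,dr\Bigr|\le C\,\|u\|_{L^\infty}\int_0^\rho(r^{N-1}+r^{N+1})\,dr\qquad\text{for all }\rho>0.
$$
As $\varphi$ is nonincreasing, its superlevel sets are intervals starting at $0$. Integrating the last estimate over the levels, we obtain
$$
\Bigl|\int_0^\infty g\,\varphi\,r^N\,dr\Bigr|\le C\,\|u\|_{L^\infty}\int_0^\infty\varphi\,(r^{N-1}+r^{N+1})\,dr.
$$
Together with \eqref{pair}, this proves \eqref{quant}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec4}

We write $\lambda:=\lambda_{N,1}<V_\infty$ and $v(t):=V(\sqrt t)$. If $V$ is constant, then $\lambda<V_\infty$ forces $R<\infty$, and \eqref{order} is \cite[Theorem 5.2]{FFTW}. So we assume from now on that $V$ is not constant. If $R<\infty$, we set $V=\infty$ on $(R,\infty)$. Under either of (A1) and (A2), $v$ is locally Lipschitz on $[0,R^2)$ and has a right-continuous right derivative, which we denote by $v'$.

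\begin{lemma}\label{approx}
There is a nondecreasing sequence of truncated wells $W_k$, $k\ge k_0$, with the following properties.
\begin{itemize}
\item[(i)] $V(0)\le W_k\le V$ on $[0,R)$, and $(W_{k_0})_\infty>\lambda$.
\item[(ii)] On each compact subset of $[0,R)$ we have $W_k=V$ for large $k$. Moreover, $W_k(r)\to\infty$ for $r>R$.
\item[(iii)] For every $\nu\le\lambda$, the function $t\mapsto(\nu-W_k(\sqrt t))^{-\frac1{2s}}$ is convex on the set where $W_k(\sqrt t)<\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Under (A1) we put
$$
v_k(t):=\inf_{0\le\tau<R^2}\bigl(v(\tau)+k\,(t-\tau)^+\bigr),\qquad W_k(r):=\min\{v_k(r^2),k\}.
$$
The function $v_k$ is convex, nondecreasing and $k$-Lipschitz on $[0,\infty)$, and $v(0)\le v_k\le v$ on $[0,R^2)$. It equals $v$ on $[0,T]$ if $T<R^2$ and $k\ge v'(T)$. For $t>R^2$ we have $v_k(t)\ge v(0)+k(t-R^2)$. For large $k$, the function $v_k$ is not constant and hence unbounded, so $W_k$ is a truncated well with $(W_k)_\infty=k$. This gives (i) and (ii). Property (iii) holds because $\tau\mapsto(\nu-\tau)^{-1/(2s)}$ is convex and increasing on $(-\infty,\nu)$.

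Under (A2) we have $\lambda<0$, and we put $W_k:=\min\{V,-\frac1k\}$ for $k>1/|\lambda|$. Then (i) and (ii) are clear. Where $W_k<\nu$ we have $W_k=V$ and
$$
(\nu-v)^{-\frac1{2s}}=\Phi\bigl((-v)^{-\frac1{2s}}\bigr),\qquad\Phi(\tau):=\tau\,(1-|\nu|\tau^{2s})^{-\frac1{2s}}.
$$
Since $\Phi'(\tau)=(1-|\nu|\tau^{2s})^{-1-\frac1{2s}}$ is positive and increasing, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\nu_k$ and $\mu_k$ be the values $\lambda_{N,1}$ and $\lambda_{N+2,0}$ for the potential $W_k$. By Lemma~\ref{approx}(i) and the min-max principle, $\nu_k\le\lambda<(W_k)_\infty$. By Lemma~\ref{approx}(iii), condition \eqref{C} holds for $W_k$. Hence Proposition~\ref{main-prop} applies, and
$$
V(0)\le\mu_k\le\nu_k\le\lambda .
$$
We denote the corresponding objects from Section~\ref{sec3} by $u_k$, $\varphi_k$, $a_k$, $b_k$ and $\omega_k$, with $\varphi_k$ normalized in $L^2(\R^{N+2})$.

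\emph{Step 1: Uniform bounds.} Since $W_k\ge W_{k_0}$, there are $m,M,\rho>0$ independent of $k$ such that
\begin{equation}\label{confine}
W_k-\mu_k\ge W_k-\nu_k\ge m-M\,1_{[0,\rho]}.
\end{equation}
We have $\cE_N(u_k)=\int(\nu_k-W_k)u_k^2\,dx$. So $(u_k)$ is bounded in $H^s(\R^N)$, and $\int_{B_\rho}u_k^2\,dx\ge m/M$. The same holds for $(\varphi_k)$ in $\R^{N+2}$.

By Lemma~\ref{bounds}, both sequences are bounded in $L^\infty$. The identity $\int(W_k-\mu_k)\varphi_k\,dx=0$ and \eqref{confine} give $m\|\varphi_k\|_{L^1}\le M\int_{B_\rho}\varphi_k\,dx$, so $(\varphi_k)$ is also bounded in $L^1(\R^{N+2})$. Thus \eqref{quant} becomes
\begin{equation}\label{quant-k}
\int_0^\infty|\omega_ku_k|\,\varphi_k\,r^N\,dr\le C\,(\nu_k-\mu_k)
\end{equation}
with $C$ independent of $k$.

\emph{Step 2: Passage to the limit.} Along a subsequence, $\nu_k\to\nu\le\lambda$, $\mu_k\to\mu\le\nu$ and $(a_k,b_k)\to(a,b)$, where $a^2+b^2=1$ and $b\ge0$. We may also assume that $u_k\to u$ and $\varphi_k\to\varphi$ weakly in $H^s$, in $L^2_{loc}$ and almost everywhere. By Step~1, $u\not\equiv0$ and $\varphi\not\equiv0$. By Lemma~\ref{approx}(ii),
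$$
(-\Delta)^su=(\nu-V)u\qquad\text{and}\qquad(-\Delta)^s\varphi=(\mu-V)\varphi
$$
in the sense of distributions in the balls of radius $R$ in $\R^N$ and $\R^{N+2}$, respectively. Proposition~\ref{ucp} shows that neither profile vanishes on a subinterval of $(0,R)$. As $\varphi$ is nonnegative and nonincreasing, it is positive on $(0,R)$.

We have $\cE_{N+2}(\varphi_k)+\int(W_k-\mu_k)\varphi_k^2\,dx=0$. In view of \eqref{confine}, Fatou's lemma and weak lower semicontinuity yield
$$
\cE_{N+2}(\varphi)+\int_{\R^{N+2}}(V-\mu)\varphi^2\,dx\le0 .
$$
In particular $\varphi$ vanishes outside $B_R$ and lies in the form domain of $H_{N+2}$. It follows that
\begin{equation}\label{chain}
V(0)<\mu\qquad\text{and}\qquad\lambda_{N+2,0}\le\mu\le\nu\le\lambda.
\end{equation}

\emph{Step 3: Strict inequality.} It remains to show that $\mu<\nu$. Suppose that $\mu=\nu$. Then \eqref{quant-k}, Lemma~\ref{approx}(ii) and Fatou's lemma give $\omega u\varphi=0$ almost everywhere on $(0,R)$, where
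$$
\omega(r)=2r\bigl((a+br^2)\,v'(r^2)-2s\,b\,(\nu-v(r^2))\bigr).
$$
The function $\omega$ is right-continuous. If it were nonzero at one point, then $u$ would vanish on an interval, which is excluded by Step~2. Hence
\begin{equation}\label{ode}
(a+bt)\,v'(t)=2s\,b\,(\nu-v(t))\qquad\text{for }0\le t<R^2.
\end{equation}
If $b=0$, then $a\neq0$ and $v$ is constant, contrary to our assumption. So $b>0$. Evaluating \eqref{ode} at $t=0$ and using $v(0)<\nu$, we see that $a>0$. Solving \eqref{ode} now gives
$$
v(t)=\nu-c\,(a+bt)^{-2s}\qquad\text{with some }c>0.
$$
This function is strictly concave, which contradicts (A1). If $R=\infty$, it tends to $\nu<V_\infty$, which contradicts (A2). Thus $\mu<\nu$, and \eqref{order} follows from \eqref{chain}.

Finally, by Proposition~\ref{bochner}, $\lambda_{N+2,0}$ is an eigenvalue of \eqref{eq1} with $N$ linearly independent odd eigenfunctions. Together with the ground state, this gives $N+1$ eigenvalues below $\lambda_{N,1}$.
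\end{proof}

\section{The second eigenspace}\label{sec5}

We first exclude higher angular momenta. This needs no convexity assumption.

\begin{lemma}\label{high-l}
Let $\lambda_2<V_\infty$, and let $Y(x)z(|x|)$ be an eigenfunction for $\lambda_2$, where $Y$ is a homogeneous harmonic polynomial of degree $\ell$. Then either $\ell=0$ and $\lambda_2=\lambda_{N,1}$, or $\ell=1$ and $\lambda_2=\lambda_{N+2,0}$. In any case $\lambda_2\le\lambda_{N+2,0}$.
\end{lemma}

\begin{proof}
The ground state is simple and radial. Hence every function orthogonal to it has Rayleigh quotient at least $\lambda_2$, and this includes all functions which are odd in $x_1$. Thus $\lambda_2\le\min\{\lambda_{N,1},\lambda_{N+2,0}\}$, which settles the cases $\ell=0$ and $\ell=1$.

Suppose that $\ell\ge2$, so that $N\ge2$. By Proposition~\ref{bochner}, $w(x):=\operatorname{Im}\,(x_2+ix_1)^\ell\,z(|x|)$ is also an eigenfunction for $\lambda_2$. It is odd in $x_1$ and changes sign in the half space $\Pi=\{x_1>0\}$. Let $\tilde w:=\operatorname{sgn}(x_1)|w|$, and let $\bar y$ be the reflection of $y$ in $\partial\Pi$. Then $\cE_N(w)-\cE_N(\tilde w)$ equals
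$$
2c_{N,s}\int_\Pi\int_\Pi\bigl(|w(x)w(y)|-w(x)w(y)\bigr)\Bigl(\frac1{|x-y|^{N+2s}}-\frac1{|x-\bar y|^{N+2s}}\Bigr)dxdy,
$$
which is positive. So $\tilde w$ is odd in $x_1$ and has Rayleigh quotient less than $\lambda_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\lambda_2$ had a radial eigenfunction, then $\lambda_{N,1}=\lambda_2<V_\infty$, and Theorem~\ref{T1} would give $\lambda_{N+2,0}<\lambda_2$. This contradicts Lemma~\ref{high-l}. By that lemma and Proposition~\ref{bochner}, the eigenspace is therefore spanned by products of linear functions with ground states of $H_{N+2}$. As the latter are unique up to a factor, the theorem follows.
\end{proof}

\section{Potentials with a radial second eigenfunction}\label{sec6}

\begin{proof}[Proof of Theorem \ref{T3}{\rm(i)}]
For $d>2s$ put $\gamma=\frac{d-2s}2$ and
$$
\Lambda_d:=4^s\,\frac{\Gamma(\frac{d+2s}4)^2}{\Gamma(\frac{d-2s}4)^2}.
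$$
By the ground state representation \cite[Proposition 4.1]{FLSe}, every $z=|x|^{-\gamma}f$ with $f\in C_c^\infty(\R^d\setminus\{0\})$ satisfies
\begin{equation}\label{gsr}
\cE_d(z)-\Lambda_d\int_{\R^d}\frac{z^2}{|x|^{2s}}\,dx=\frac{c_{d,s}}2\int_{\R^d}\int_{\R^d}\frac{(f(x)-f(y))^2}{|x-y|^{d+2s}}\,\frac{dx\,dy}{|x|^\gamma|y|^\gamma}.
\end{equation}
By density, the left-hand side is nonnegative on $H^s(\R^d)$, which is Hardy's inequality.

We take $A:=\Lambda_{N+2}$. Since $\Lambda_d$ increases with $d$ and $V\ge-Ar^{-2s}$, we have $\lambda_{N+2\ell,0}\ge0$ for all $\ell\ge1$ and all $\eps>0$. By Proposition~\ref{bochner}, all eigenfunctions with negative eigenvalue are radial. It thus suffices to prove that $\lambda_k<0$ for small $\eps$.

Consider the form
$$
q(\phi):=\cE_N(\phi)-A\int_{\R^N}|x|^{-2s}\phi^2\,dx.
$$
Fix $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\chi=1$ on $[0,1]$. For an integer $L\ge1$ let
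$$
\phi(r):=r^{s-\frac N2}\,\chi\Bigl(\frac{\log r}L\Bigr),\qquad z:=\frac\phi r .
$$
We apply \eqref{gsr} to $z$ with $d=N+2$. In the variables $t=\log|x|$ and $t'=\log|y|$, the right-hand side becomes
$$
\int_\R\int_\R\bigl(\chi(t/L)-\chi(t'/L)\bigr)^2K(t-t')\,dt\,dt'.
$$
Here $K\ge0$ decays exponentially at infinity and is $O(|t|^{-1-2s})$ at the origin. Thus $\int t^2K\,dt<\infty$, and the expression is $O(1/L)$. By Bochner's relation,
$$
\sum_{j=1}^Nq(x_jz)\le\frac CL .
$$
On the other hand, $x_jz=\phi\,\frac{x_j}{|x|}$, and expanding the squares gives
$$
\sum_{j=1}^Nq(x_jz)=q(\phi)+\frac{c_{N,s}}2\int_{\R^N}\int_{\R^N}\Bigl|\frac x{|x|}-\frac y{|y|}\Bigr|^2\frac{\phi(x)\phi(y)}{|x-y|^{N+2s}}\,dxdy .
$$
By scaling, each of the regions $\{e^i<|x|,|y|<e^{i+1}\}$, $i=0,\dots,L-1$, contributes the same positive amount to the last integral, and this amount does not depend on $L$. Hence $q(\phi)<0$ for large $L$. The form $q$ is invariant under the dilations $\phi\mapsto\tau^{s-\frac N2}\phi(\cdot/\tau)$, so we may assume that $\phi\in C_c^\infty(B_1\setminus\{0\})$.

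For small $\tau>0$, the functions $\phi_i:=\tau^{i(s-\frac N2)}\phi(\cdot/\tau^i)$, $i=0,\dots,k-1$, have disjoint supports in $B_1\setminus\{0\}$. They satisfy $q(\phi_i)=q(\phi)<0$ and, for $i<j$,
$$
|q(\phi_i,\phi_j)|=|\cE_N(\phi_0,\phi_{j-i})|\le C\|\phi_{j-i}\|_{L^1}\le C\tau^{s+\frac N2}.
$$
We can therefore fix $\tau$ so that $q$ is negative definite on their span. On this $k$-dimensional space, the form of $H_N$ converges to $q$ as $\eps\to0$. Hence $\lambda_k<0$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}{\rm(ii)}]
We perturb the borderline potential which appeared in Step~3 of Section~\ref{sec4}. Recall from \cite{Li} that, for $d>2s$, the function $U_d=(1+r^2)^{-\frac{d-2s}2}$ is an extremal of the sharp Sobolev inequality
$$
\cE_d(z)\ge S_d\,\|z\|_{L^{2d/(d-2s)}}^2
$$
on the homogeneous space $\dot H^s(\R^d)$. It solves
$$
(-\Delta)^sU_d=\beta_d\,U_d^{\frac{d+2s}{d-2s}}=\beta_d\,(1+r^2)^{-2s}\,U_d,\qquad\beta_d=4^s\,\frac{\Gamma(\frac d2+s)}{\Gamma(\frac d2-s)}.
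$$
Put $Q_0:=\beta_{N+2}(1+r^2)^{-2s}$ and $\theta:=\frac{N+2}{2s}$. Testing the equation for $U_{N+2}$ with $U_{N+2}$ shows that
$$
S_{N+2}=\|Q_0\|_{L^\theta(\R^{N+2})}.
$$
Moreover $\beta_{N+2}=\frac{N+2s}{N-2s}\,\beta_N$. Differentiating the equation for $U_N$ along its dilations, we find that
$$
Z:=\frac{1-r^2}{1+r^2}\,U_N\in\dot H^s(\R^N)\qquad\text{solves}\qquad(-\Delta)^sZ=Q_0Z.
$$

The weights $Z^2r^{N-1}$ and $Q_0^{\theta-1}r^{N+1}$ are linearly independent, as only the first vanishes at $r=1$. So there is $\eta\in C_c^\infty((0,\infty))$ with
\begin{equation}\label{eta}
\int_0^\infty\eta\,Z^2\,r^{N-1}\,dr>0>\int_0^\infty\eta\,Q_0^{\theta-1}\,r^{N+1}\,dr .
\end{equation}
Let $V:=-(Q_0+\eps\eta)$ with $\eps>0$ small. Then $V$ is negative and increasing, and $V_\infty=0$. Since $2s\kappa>1$, the function $Q_0(\sqrt t)^{-\kappa}$ has a positive second derivative. Hence $(-V(\sqrt t))^{-\kappa}$ is convex for small $\eps$.

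By the second inequality in \eqref{eta}, $\|V\|_{L^\theta(\R^{N+2})}<S_{N+2}$ for small $\eps$. The inequalities of H\"older and Sobolev then give $\lambda_{N+2,0}\ge0$.

By the first inequality in \eqref{eta} and since $\beta_N<\beta_{N+2}$, the matrix of the form $\cE_N(w)+\int Vw^2\,dx$ in the basis $U_N,Z$ is
$$
\begin{pmatrix}-c_1+O(\eps)&O(\eps)\\O(\eps)&-c_2\eps\end{pmatrix}\qquad\text{with }c_1,c_2>0 .
$$
It is negative definite for small $\eps$. The form is continuous on $\dot H^s(\R^N)$ because $V\in L^{N/(2s)}(\R^N)$. Approximating $U_N$ and $Z$ by radial functions in $C_c^\infty(\R^N)$, we conclude that $\lambda_2\le\lambda_{N,1}<0$. By Proposition~\ref{bochner} and Lemma~\ref{high-l}, all eigenfunctions for $\lambda_2$ are radial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A. Aftalion and F. Pacella, \emph{Qualitative properties of nodal solutions of semilinear elliptic equations in radially symmetric domains}, C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 339--344.

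\bibitem{AL} F. J. Almgren, Jr. and E. H. Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. \textbf{2} (1989), 683--773.

\bibitem{AB} M. S. Ashbaugh and R. D. Benguria, \emph{Log-concavity of the ground state of Schr\"odinger operators: a new proof of the Baumgartner--Grosse--Martin inequality}, Phys. Lett. A \textbf{131} (1988), 273--276.

\bibitem{BK} R. Ba\~nuelos and T. Kulczycki, \emph{The Cauchy process and the Steklov problem}, J. Funct. Anal. \textbf{211} (2004), 355--423.

\bibitem{BGM} B. Baumgartner, H. Grosse and A. Martin, \emph{The Laplacian of the potential and the order of energy levels}, Phys. Lett. B \textbf{146} (1984), 363--366.

\bibitem{BBDG} J. Benedikt, V. Bobkov, R. N. Dhara and P. Girg, \emph{Nonradiality of second eigenfunctions of the fractional Laplacian in a ball}, Proc. Amer. Math. Soc. \textbf{150} (2022), 5335--5348.

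\bibitem{BP} V. Bobkov and E. Parini, \emph{Symmetry of fractional Neumann eigenfunctions in the ball}, arXiv:2603.10550.

\bibitem{DKK} B. Dyda, A. Kuznetsov and M. Kwa\'snicki, \emph{Eigenvalues of the fractional Laplace operator in the unit ball}, J. Lond. Math. Soc. (2) \textbf{95} (2017), 500--518.

\bibitem{FFTW} M. M. Fall, P. A. Feulefack, R. Y. Temgoua and T. Weth, \emph{Morse index versus radial symmetry for fractional Dirichlet problems}, Adv. Math. \textbf{384} (2021), 107728.

\bibitem{FLS} R. L. Frank, E. Lenzmann and L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. \textbf{69} (2016), 1671--1726.

\bibitem{FLSe} R. L. Frank, E. H. Lieb and R. Seiringer, \emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. \textbf{21} (2008), 925--950.

\bibitem{GSU} T. Ghosh, M. Salo and G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE \textbf{13} (2020), 455--475.

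\bibitem{GM} H. Grosse and A. Martin, \emph{Particle Physics and the Schr\"odinger Equation}, Cambridge University Press, 1997.

\bibitem{HLS} R. L. Hall, W. Lucha and F. F. Sch\"oberl, \emph{Energy bounds for the spinless Salpeter equation}, arXiv:hep-th/0101223.

\bibitem{Ka} K. Kaleta, \emph{Spectral gap lower bound for the one-dimensional fractional Schr\"odinger operator in the interval}, Studia Math. \textbf{209} (2012), 267--287.

\bibitem{KK} K. Kaleta and T. Kulczycki, \emph{Intrinsic ultracontractivity for Schr\"odinger operators based on fractional Laplacians}, Potential Anal. \textbf{33} (2010), 313--339.

\bibitem{KW} J. L. Kazdan and F. W. Warner, \emph{Curvature functions for compact $2$-manifolds}, Ann. of Math. (2) \textbf{99} (1974), 14--47.

\bibitem{Li} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

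\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
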